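\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The cubic moment in mean square]{The cubic moment of twisted $L$-functions in mean square and a hybrid twelfth moment}
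\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_q$ be the real primitive character of odd squarefree conductor $q$. Young's uniform version of the Conrey--Iwaniec theorem says that the harmonic average of $L(f\times\chi_q,1/2)^3$, over newforms of weight $k$ and level dividing $q$, is $O((qk)^\eps)$. We subtract an explicit cubic polynomial in $\log qk$ from this average, and prove that the squares of the remainders, summed over all $k\le q$, are still $O(q^\eps)$. Maass forms and Eisenstein series are treated as well.

We deduce that $\sum_{t_j\le K}L(u_j\times\chi_q,1/2)^{12}\ll(qK)^{4+\eps}$ for $K\le q$, which is what the hybrid Weyl bound gives for a single term. For $K>q$ the same bound holds in spectral intervals of length $\sqrt{qK}$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Cubic moments}
Throughout, $q\ge1$ is odd and squarefree, and $\chi=\chi_q$ is the Jacobi symbol modulo $q$. For even $k\ge12$, write $B_k(q)$ for the holomorphic newforms of weight $k$ whose level divides $q$. Let $u_j$ run over the Maass newforms of such levels, with spectral parameters $t_j$. The twists of these forms by $\chi$ have level $q^2$ and nonnegative central values \cite{Guo}.

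Conrey and Iwaniec \cite{CI} bounded the third moment of these values sharply in terms of $q$. Young \cite[Theorem 1.1]{Y} made their result uniform in the archimedean parameter:
\begin{equation}\label{eq:Young}
\begin{gathered}
\sum_{f\in B_k(q)}L(f\times\chi,\tfrac12)^3\ll(qk)^{1+\eps},\\
\sum_{T\le t_j\le T+1}L(u_j\times\chi,\tfrac12)^3+\int_T^{T+1}|L(\tfrac12+it,\chi)|^6dt\ll(qT)^{1+\eps}\qquad(T\ge1).
\end{gathered}
\end{equation}
Keeping one term gives the hybrid Weyl bound $(qT)^{1/3+\eps}$. The case $q=1$ is due to Peng \cite{Peng} and Ivi\'c \cite{Iv}. Later work carried these estimates to small weights \cite{Pet}, to arbitrary characters \cite{PY1,PY2}, and to supercuspidal families \cite{HPY}. For $q=1$, Frolenkov \cite{Fr} replaced $k^\eps$ by a power of $\log k$ in the harmonically weighted moment.

The mechanism behind \eqref{eq:Young} is a formula of Motohashi type, which turns the cubic moment into a fourth moment of Dirichlet $L$-functions with oscillating weights. Estimated in absolute value, this dual moment is as large as the expected main term. Asymptotic formulas have been obtained by enlarging the family: Qi \cite{Qi} averages over the spectral parameter when $q=1$, and Mujdei \cite{Mu} averages over a small set of characters. Here we keep the family as it is and make use of the oscillation.

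Let $w_f=(qk)^{-1+o(1)}$ be the weights in the Petersson formula \eqref{eq:Pet}. Put $\zeta_q(s)=\zeta(s)\prod_{p|q}(1-p^{-s})$ and
\begin{equation}\label{eq:Pdef}
P_q(x)=\frac{8}{(2\pi i)^2}\oint_{|z|=1/8}\oint_{|s|=1/4}e^{x(s+2z)}\zeta_q(1+2z)\zeta_q(1+s+z)^2\frac{ds\,dz}{sz}.
\end{equation}
This is a cubic polynomial with coefficients $O(q^\eps)$ and leading term $\frac83(\varphi(q)/q)^3x^3$. The central values in weight $k$ all vanish unless $i^k=\chi(-1)$, and for such $k$ we define $E_q(k)$ by
\[
\sum_{f\in B_k(q)}w_fL(f\times\chi,\tfrac12)^3=P_q\Big(\log\frac{qk}{4\pi}\Big)+E_q(k).
\]
The first line of \eqref{eq:Young} is equivalent to $E_q(k)\ll(qk)^\eps$. We prove

\begin{theorem}\label{thm:weight}
For all $q$ and all $K\ge1$,
\begin{equation}
\sumstar_{k\le K}E_q(k)^2\ll_\eps(qK)^\eps\Big(1+\frac Kq\Big)^{1/2},
\end{equation}
the star imposing $i^k=\chi(-1)$. In particular, $\sum^*_{k\le q}E_q(k)^2\ll_\eps q^\eps$.
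\end{theorem}

For $K\le q$ this saves a full factor $K$ over \eqref{eq:Young}. Thus for every $q$ the asymptotic formula holds with error $q^{-\delta}$ for all but $O(q^{2\delta+\eps})$ weights $k\le q$. On average over an arbitrary set of $R$ such weights, it holds with error $O(q^\eps R^{-1/2})$.

Theorem \ref{thm:weight} is a case of a more flexible result, which applies to two families. The \emph{holomorphic family} is the union of the $B_k(q)$, with $t_f=(k-1)/2$ and with the measure $\sigma(\{f\})=t_fw_f$. The \emph{Maass family} consists of the $u_j$ and the Eisenstein series $E_t$ with spectral parameter $t_f\ge1$, and carries the measure $\sigma$ of the Kuznetsov formula \eqref{eq:Kuz}. Here $E_t$ has Hecke eigenvalues $\sum_{ab=n}(a/b)^{it}$, so that $L(E_t\times\chi,\frac12)=|L(\frac12+it,\chi)|^2$. The standard bounds for harmonic weights (compare \cite{CI} and \cite[Section 4]{Y}) read
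\begin{equation}\label{eq:mass}
\sigma(\{f\})=q^{-1}(qt_f)^{o(1)}\quad(f\text{ cuspidal}),\qquad d\sigma(E_t)=q^{-1}(qt)^{o(1)}dt.
\end{equation}
Fix a Schwartz function $\omega$ such that $\check\omega(v)=\int\omega(u)e^{2iuv}du$ is supported in $[-1,1]$. For either family, set
\begin{equation}
\cM(T,\ell)=\frac1T\int\omega(t_f-T)\lambda_f(\ell)L(f\times\chi,\tfrac12)^3\,d\sigma(f).
\end{equation}
Sums over $T$ always run through $\frac12+\mz$, and we write
\[
\Delta=\min(K,\sqrt{qK}).
\]

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $\ell\le K^3$ be coprime to $q$. For $K\le T\le2K$ there are main terms $\cD(T,\ell)\ll\ell^{-1/2}(qK)^\eps$, with $\cD(T,1)=\frac12\check\omega(0)P_q(\log\frac{qT}{2\pi})$, such that
\begin{equation}\label{eq:long}
\sum_{K\le T\le2K}|\cM(T,\ell)-\cD(T,\ell)|^2\ll_{\omega,\eps}\ell\,(qK)^\eps\Big(1+\frac Kq\Big)^{1/2}.
\end{equation}
If $\check\omega$ is supported in $[-\frac12,\frac12]$, then also
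\begin{equation}\label{eq:short}
\sum_{K\le T\le K+\Delta}|\cM(T,\ell)-\cD(T,\ell)|^2\ll_{\omega,\eps}\ell\,(qK)^\eps.
\end{equation}
\end{theorem}

A single term of \eqref{eq:short}, with $\ell=1$ and $\omega\ge0$, recovers \eqref{eq:Young}. So each part of Young's theorem is strengthened, whatever the relative sizes of $q$ and $K$.

\subsection{Twelfth moments}
The twist by $\lambda_f(\ell)$ allows us to amplify, with the following outcome.

\begin{theorem}\label{thm:twelfth}
For all $q$ and all $K\ge1$, each of the sums
\begin{gather*}
\sum_{K\le k\le K+\Delta}\ \sum_{f\in B_k(q)}L(f\times\chi,\tfrac12)^{12},\qquad
\sum_{K\le t_j\le K+\Delta}L(u_j\times\chi,\tfrac12)^{12},\\
\sum_{K\le n\le K+\Delta}\Big(\int_n^{n+1}|L(\tfrac12+it,\chi)|^6dt\Big)^4
\end{gather*}
is $O_\eps((qK)^{4+\eps})$.
\end{theorem}

From \eqref{eq:Young} one gets only $\Delta(qK)^{4+\eps}$. Summing dyadically, and using \cite{CI} for $|t_j|\le1$, we obtain

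\begin{corollary}
If $1\le K\le q$, then $\sum_{|t_j|\le K}L(u_j\times\chi,\frac12)^{12}\ll(qK)^{4+\eps}$. Hence the sub-Weyl bound
\[
L(u_j\times\chi,\tfrac12)\le(qK)^{1/3-\delta}
\]
holds for all but $O((qK)^{12\delta+\eps})$ of the roughly $qK^2$ forms with $|t_j|\le K$. The same is true for the holomorphic forms of weight $k\le K$.
\end{corollary}

The prototype is Heath-Brown's twelfth moment of $\zeta$ \cite{HB}. For $q=1$, Jutila \cite{J} and Humphries and Khan \cite{HK} proved the bound $K^{4+\eps}$ for Maass and holomorphic forms respectively. They start from fourth moments of Hecke $L$-functions in short intervals, which we do not use.

Our results are unconditional, but they fall short of two natural goals. First, we save no power for an individually prescribed weight or form; we show only that exceptions are rare. Second, for $K>q$ we do not reach the twelfth moment over a full dyadic interval, so for $q=1$ the results of \cite{J,HK} are stronger than Theorem \ref{thm:twelfth}. The second limitation comes entirely from the term $(QY)^{3/2}$ in Proposition \ref{prop:fourth}. Removing that term for $Q=1$ amounts to the eighth moment problem for $\zeta$.

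\section{Applications}\label{sec:app}
We first derive Theorems \ref{thm:weight} and \ref{thm:twelfth} from Theorem \ref{thm:main}. In the range $K\le q^\eta$, all three theorems follow from \eqref{eq:Young} with the loss of a factor $q^\eta$. Since $\eta>0$ may be taken as small as we like, \emph{we assume from now on that $K\ge q^\eta$ and that $K$ is large}.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Since $\pi/4<1$, we can choose $\check\omega$ with $\sum_{m\in\mz}\check\omega(v+m\pi/2)=2$. Then $\check\omega(0)=2$, $\omega(0)=1$, and $\omega$ vanishes at the nonzero even integers. Take the holomorphic family and $T=(k-1)/2$, where $i^k=\chi(-1)$. Forms with $t_f-T$ odd have vanishing central value, so only the weight $k$ contributes to $\cM(T,1)$. Hence
\[
E_q(k)=\cM(T,1)-\cD(T,1)+O((qk)^\eps k^{-1}).
\]
Now sum \eqref{eq:long} over dyadic ranges.
\end{proof}

For Theorem \ref{thm:twelfth} we need an amplifier supported on primes alone. The argument showing that almost every form has one is Linnik's, in the form given by Duke and Kowalski \cite{DK}. Fix $\delta>0$, and suppose $K^{\delta/2}\le L\le K^2$. Let $\cP$ be the set of primes in $(L,2L]$ not dividing $q$, and put $P=|\cP|\asymp L/\log L$. We regard $\lambda_f=(\lambda_f(p))_{p\in\cP}$ as a vector in $\mr^P$.

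\begin{lemma}\label{lem:amp}
The inequality $\|\lambda_f\|^2\ge P/2$ holds for every $E_t$ with $K\le t\le2K$, and for all but $O(K^\eps)$ cusp forms with $t_f\le2K$ in either family.
\end{lemma}

\begin{proof}
For $E_t$ we have $\|\lambda_f\|^2=2P+2\real\sum_{p\in\cP}p^{2it}=(2+o(1))P$, by the Vinogradov--Korobov zero-free region.

Since our levels are squarefree, none of our cusp forms is a nontrivial quadratic twist of itself or of another. So the lifts $\Pi=\operatorname{sym}^2f$ are cuspidal \cite{GJ} and distinct \cite[Appendix]{DK}. Their analytic conductors are at most some $C\ll(qK)^2$. Thorner and Zaman \cite[Theorem 1.1 and Remark 1]{TZ} show that, for the cuspidal $\Pi$ on $GL_3$ of analytic conductor at most $C$,
\begin{equation}\label{eq:TZ}
\sum_\Pi\Big|\sum_{n\le N,\ (n,q_\Pi)=1}a_n\lambda_\Pi(n)\Big|^2\ll(NC)^\eps(N+C^{19})\sum_{n\le N}|a_n|^2,
\end{equation}
where $q_\Pi$ is the conductor of $\Pi$.

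If $\|\lambda_f\|^2<P/2$, then $\sum_{p\in\cP}\lambda_\Pi(p)<-P/2$. Now $\lambda_\Pi(p^j)$ is a universal monic polynomial of degree $j$ in $\lambda_\Pi(p)$. Therefore
\[
\Big(\sum_{p\in\cP}\lambda_\Pi(p)\Big)^m=\sum_{n\le(2L)^m}a_n\lambda_\Pi(n),
\]
with $a_n$ independent of $f$ and supported on products of primes in $\cP$. In a monomial contributing to $a_n$, every prime that occurs without dividing $n$ occurs at least twice. So $a_n\ll_mP^{(m-j)/2}$ when $n$ has $j$ distinct prime factors, and $\sum|a_n|^2\ll_mP^m$. Choose $m\ll_{\delta,\eta}1$ with $L^m\ge C^{19}$. By \eqref{eq:TZ}, the number of exceptions is $\ll K^\eps(L/P)^m\ll K^{2\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twelfth}]
Choose $\omega\ge0$ with $\omega\ge1$ on $[-1,1]$ and $\check\omega$ supported in $[-\frac12,\frac12]$. Consider the positive measure $d\nu=K^{-1}L(f\times\chi,\frac12)^3d\sigma$. Divide the part of the family with $K\le t_f\le K+\Delta$ into \emph{cells}: each cusp form is a cell, and the continuous spectrum is cut into intervals of length $\asymp(\log K)^{-2}$. By \eqref{eq:mass} and H\"older's inequality, it suffices to prove
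\begin{equation}\label{eq:cells}
\sum_\alpha\nu(\alpha)^4\ll K^\eps,
\end{equation}
where $\alpha$ runs over the cells. By \eqref{eq:short} we have $\cM(T,1)\ll K^\eps$. Thus $\nu(\alpha)\ll K^\eps$ and $\sum_\alpha\nu(\alpha)\ll K^{1+\eps}$, and the cells with $\nu(\alpha)\le1/K$ may be discarded.

We count the cells with $a<\nu(\alpha)\le2a$, where $1/K\le a\ll K^\eps$. Put $L=K^\delta/a$, with $\delta$ small and $\eps$ much smaller. Discard the $O(K^\eps)$ exceptions to Lemma \ref{lem:amp}. If $f,g$ lie in the same remaining cell, then $\lambda_f(p)-\lambda_g(p)\ll1/\log K$, and so $\langle\lambda_f,\lambda_g\rangle\ge\frac12\|\lambda_f\|^2$. Distribute these cells among sets $\cA_T$, with $K\le T\le K+\Delta$, so that $\omega(t_f-T)\gg1$ on the cells of $\cA_T$.

Suppose $\cA_T$ is nonempty. With $\mathbb E_\alpha$ denoting the $\nu$-average over $\alpha$, form the matrix
\[
b_{pp'}=\sum_{\alpha\in\cA_T}\mathbb E_\alpha\,\lambda_g(p)\lambda_g(p')\qquad(p,p'\in\cP).
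\]
Its Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq:HS}
\|b\|^2=\sum_{\alpha,\alpha'\in\cA_T}\mathbb E_{f\in\alpha}\mathbb E_{g\in\alpha'}\langle\lambda_f,\lambda_g\rangle^2\ge\frac P8\tr b\ge\frac{P^2}{16}|\cA_T|,
\end{equation}
as one sees by keeping only $\alpha=\alpha'$. The amplifier $A(f)=\sum b_{pp'}\lambda_f(p)\lambda_f(p')$ is nonnegative, and $\sum_{\alpha\in\cA_T}\mathbb E_\alpha A=\|b\|^2$. Positivity, the Hecke relations and Cauchy's inequality give
\begin{align*}
a\|b\|^2\ll\int\omega(t_f-T)A(f)\,d\nu
&=\frac TK\Big(\cM(T,1)\tr b+\sum_{p,p'}b_{pp'}\cM(T,pp')\Big)\\
&\ll K^\eps(\tr b+\|b\|)+\|b\|R_T,
\end{align*}
where $R_T^2=\sum_{p,p'}|\cM(T,pp')-\cD(T,pp')|^2$. By \eqref{eq:HS}, $\tr b+\|b\|\ll\|b\|^2/P$. Since $aP\gg K^\delta/\log K$, these terms can be absorbed into the left side. Hence $a\|b\|\ll R_T$, and \eqref{eq:HS} yields $|\cA_T|\ll R_T^2$. By \eqref{eq:short},
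\[
\sum_T|\cA_T|\ll K^\eps\sum_{p,p'\in\cP}pp'\ll K^{4\delta+\eps}a^{-4}.
\]
Summing over dyadic $a$ proves \eqref{eq:cells}, because $\delta$ is arbitrary.
\end{proof}

\section{Outline of the method}
This section is heuristic, apart from the definition
\begin{equation}
\cL_Q(t)=\sum_{\psi\bmod Q}|L(\tfrac12+it,\psi)|^4.
\end{equation}
We follow \cite{CI} and \cite{Y} through the trace formula and a triple Poisson summation, carrying the twist by $\ell$ along. With $Q=q\ell$, the outcome has the shape
\[
\cM(T,\ell)-\cD(T,\ell)\approx\frac1{K\sqrt q}\int_{|t|\le K}e^{i\phi(T,t)}Z(t)\,dt,\qquad|Z(t)|\lesssim Q^{-1/2}\cL_Q(t).
\]
Taking absolute values gives $\ell^{1/2}$, which for $\ell=1$ is \eqref{eq:Young}.

We arrange the calculation so that $Z$ does not depend on $T$. Since $\partial_T\partial_t\phi\asymp1/K$, the kernel $K^{-1/2}e^{i\phi}$ is nearly unitary, and the left side of \eqref{eq:long} is at most about $(qQK)^{-1}\int\cL_Q(t)^2dt$. This is of size $\ell$ provided that the mass of $\cL_Q$ is spread evenly over $|t|\le K$. If $T$ is confined to an interval of length $\Delta$, even spreading is needed only at the scale $K/\Delta$. The spectral theory of level one supplies it at all scales above $1+(K/Q)^{1/2}$. A mean square argument in the opposite direction, from cubic moments to the fourth moment of $\zeta$, was given by Ivi\'c and Motohashi \cite{IM}.

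\section{Setup}
\subsection{Exponential integrals}
A quantity is \emph{negligible} if it is $O(K^{-A})$ with $A$ as large as we please. Adapting the terminology of \cite{Y}, we call a smooth function \emph{inert} if it is supported in a fixed compact set and each of its derivatives is $O(K^\eps)$. Weights in dyadic variables such as $n/N$ are understood to be supported in $(0,\infty)$.

By Fourier inversion in all variables but one, an inert function is a rapidly convergent superposition of products of functions of one variable. Each of our estimates involves only finitely many derivatives. By Minkowski's inequality, we may therefore replace an inert function by a product of inert functions of one variable.

We use stationary phase in the following standard form; see \cite[Theorems 7.7.1 and 7.7.6]{Ho}, and also \cite{KPY}.

\begin{lemma}\label{lem:sp}
Let $W(\mathbf y,\mathbf p)$ be inert, where $\mathbf y\in\mr^n$. Let $\Phi(\mathbf y,\mathbf p)$ be real, with derivatives of each order bounded near the support of $W$. For $\Lambda\ge K^\delta$, put $I(\mathbf p)=\int We^{i\Lambda\Phi}d\mathbf y$.
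\begin{enumerate}
\item If $|\nabla_{\mathbf y}\Phi|\gg1$ on the support, then $I\ll\Lambda^{-A}$.
\item Suppose that for each $\mathbf p$ there is at most one critical point $\mathbf y_0(\mathbf p)$, and that $|\nabla_{\mathbf y}\Phi|+|\det\nabla_{\mathbf y}^2\Phi|\gg1$. Then
\[
I(\mathbf p)=\Lambda^{-n/2}e^{i\Lambda\Phi(\mathbf y_0,\mathbf p)}W_1(\mathbf p)+O(\Lambda^{-A}),
\]
where $W_1$ is inert and vanishes unless $(\mathbf y_0,\mathbf p)$ lies in the support of $W$.
\end{enumerate}
\end{lemma}

\subsection{Trace formulas}
As in \cite{CI}, take an orthonormal basis on $\Gamma_0(q)$ of eigenforms of the Hecke operators prime to $q$, and merge the forms attached to the same newform. Likewise merge the Eisenstein series attached to the various cusps. For $(mn,q)=1$ and $x=4\pi\sqrt{mn}/c$, the Petersson and Kuznetsov formulas become
\begin{align}
\sum_{f\in B_k(q)}w_f\lambda_f(m)\lambda_f(n)&=\delta_{mn}+2\pi i^{-k}\sum_{q|c}\frac{S(m,n;c)}cJ_{k-1}(x),\label{eq:Pet}\\
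\int h(t_f)\lambda_f(m)\lambda_f(n)\,d\sigma&=\frac{\delta_{mn}}2\int_\mr h(t)t\tanh(\pi t)\,dt\notag\\
&\qquad+\pi i\sum_{q|c}\frac{S(m,n;c)}c\int_\mr J_{2it}(x)\frac{h(t)t\,dt}{\cosh\pi t}.\label{eq:Kuz}
\end{align}
Here $h$ is even, entire, and rapidly decreasing in horizontal strips. The left side of \eqref{eq:Kuz} also includes the spectrum with $|t_f|<1$, which will be negligible.

\begin{lemma}\label{lem:trace}
Let $K\le T\le2K$, let $m,n\le K^{O(1)}$ be prime to $q$, and put $g_T=\check\omega+\check\omega'/(2iT)$. Up to a negligible error,
\[
\frac1T\int\omega(t_f-T)\lambda_f(m)\lambda_f(n)\,d\sigma=\delta_{mn}g_T(0)+\sum_{q|c}\frac{S(m,n;c)}cB_T\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
where the sum is smoothly truncated at a large power of $K$, and
\[
B_T(x)=-2\int\sin(x\cos v)e^{2iTv}g_T(v)\,dv\quad\text{or}\quad B_T(x)=2\int\cos(x\cosh v)e^{2iTv}g_T(v)\,dv
\]
for the holomorphic or the Maass family respectively.
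\end{lemma}

\begin{proof}
In \eqref{eq:Kuz} take $h(t)=\omega(t-T)+\omega(-t-T)$. In both families the exact Bessel transform is $\ll K^{O(1)}x^{3/4}$ for $x\le1$; in the Maass case, move the contour to $\operatorname{Im}t=-3/8$. Weil's bound then justifies the truncation.

For even $k$ and $t=(k-1)/2$, Bessel's integral gives
\[
2\pi i^{-k}J_{k-1}(x)=-2\int_{-\pi/2}^{\pi/2}\sin(x\cos v)e^{2itv}dv.
\]
The sum over $t$ extends to $T+\mz$ with negligible error. By Poisson summation and the support of $\check\omega$, we have $\sum_tt\,\omega(t-T)e^{2itv}=Te^{2iTv}g_T(v)$ for $|v|\le\pi/2$. This proves the holomorphic case.

By the Mehler--Sonine formula, as in \cite[Section 7]{Y}, the Bessel transform in \eqref{eq:Kuz} equals
\[
\int_\mr\cos(x\cosh v)\int_\mr h(t)t\tanh(\pi t)e^{2itv}dt\,dv.
\]
The inner integral is $\sum_\pm Te^{\pm2iTv}g_T(\pm v)+O(K^{-A}(1+|v|)^{-2})$, which proves the Maass case.
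\end{proof}

\section{Approximate functional equation and the main term}
For holomorphic forms put $\gamma_t(s)=(q/2\pi)^s\Gamma(t+\frac12+s)/\Gamma(t+\frac12)$. For the Maass family, define $\mathfrak a\in\{0,1\}$ by $\chi(-1)=(-1)^{\mathfrak a}$ and put
\[
\gamma_t(s)=\Big(\frac q\pi\Big)^s\prod_\pm\frac{\Gamma(\frac12(\frac12+\mathfrak a+s\pm it))}{\Gamma(\frac12(\frac12+\mathfrak a\pm it))}.
\]
Let $\Lambda_f(s)=\gamma_{t_f}(s)L(f\times\chi,\frac12+s)$, where $t_f\asymp K$. When the root number is $+1$, this function is even. Hence for $j=1,2$, up to a negligible error,
\begin{equation}\label{eq:afe}
L(f\times\chi,\tfrac12)^j=\frac2{2\pi i}\int_{(1)}\Lambda_f(s)^je^{-s^4}\frac{ds}s.
\end{equation}
(Any poles of $\Lambda_f$ met here lie at height $\pm t_f$, where $e^{-s^4}$ is tiny.)

When the root number is $-1$, \eqref{eq:afe} remains valid for $j=2$, the left side being zero. For holomorphic forms this is because $\Lambda_f^2$ is even. For an odd Maass form the true gamma factor has $1-\mathfrak a$ in place of $\mathfrak a$. This multiplies $\gamma_t(s)/\gamma_t(-s)$ by
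\[
\Big(\frac{\cosh\pi t+\sin\pi s}{\cosh\pi t-\sin\pi s}\Big)^{\pm1}=1+O(e^{-t})\qquad(|s|\le t/2),
\]
which is harmless. So the product of the two integrals \eqref{eq:afe} represents $L(f\times\chi,\frac12)^3$ for every $f$, whatever its sign. This device is taken from \cite{PY1}.

Put $\fq=qT/2\pi$. For $\real s=\real z=1$ and $|s|,|z|,|t-T|\le K^\eps$, Stirling's formula gives
\[
\gamma_t(s)\gamma_t(z)^2=\fq^{s+2z}\sum_{0\le j<J}T^{-j}p_j(s,z,t-T)+O(K^{-A}),
\]
with $J=O(1)$, fixed polynomials $p_j$, and $p_0=1$. Larger values of $|s|$, $|z|$ and $|t-T|$ contribute negligibly to the moment, both before and after this substitution. The Hecke relations give
\begin{align*}
L(f\times\chi,\tfrac12+z)^2&=\zeta_q(1+2z)\sum_{n_1,n_2}\frac{\chi(n_1n_2)\lambda_f(n_1n_2)}{(n_1n_2)^{1/2+z}},\\
\lambda_f(\ell)L(f\times\chi,\tfrac12+s)&=\sum_{\ell_0\ell_1=\ell}\sum_{n_3}\frac{\chi(\ell_0n_3)\lambda_f(\ell_1n_3)}{(\ell_0n_3)^{1/2+s}}.
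\end{align*}
Thus the contribution of $j=0$ to $\cM(T,\ell)$ is
\begin{equation}\label{eq:expanded}
\frac4T\sum_{\substack{\ell_0\ell_1=\ell\\n_1,n_2,n_3}}\frac{\chi(\ell_0n_1n_2n_3)}{\sqrt{\ell_0n_1n_2n_3}}V_1\Big(\frac{\ell_0n_3}\fq\Big)V_2\Big(\frac{n_1n_2}{\fq^2}\Big)\int\omega(t_f-T)\lambda_f(n_1n_2)\lambda_f(\ell_1n_3)\,d\sigma,
\end{equation}
where
\[
V_1(y)=\frac1{2\pi i}\int_{(\eps)}y^{-s}e^{-s^4}\frac{ds}s,\qquad V_2(y)=\frac1{2\pi i}\int_{(\eps)}y^{-z}\zeta_q(1+2z)e^{-z^4}\frac{dz}z.
\]
Both are $\ll y^{-\eps}(1+y)^{-A}$. Each $j\ge1$ contributes $T^{-j}$ times finitely many expressions of the same form, with a monomial inserted in $V_1$ and $V_2$ and with some $u^c\omega(u)$ in place of $\omega(u)$. The last change does not enlarge the support of $\check\omega$.

Apply Lemma \ref{lem:trace}. The diagonal $n_1n_2=\ell_1n_3$ contributes $O(\ell^{-1/2}K^\eps)$ in total, and for $\ell>1$ we take this contribution as $\cD(T,\ell)$. For $\ell=1$ it equals
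\[
\frac{4\check\omega(0)}{(2\pi i)^2}\int_{(\eps)}\int_{(\eps)}\fq^{s+2z}\zeta_q(1+2z)\zeta_q(1+s+z)^2e^{-s^4-z^4}\frac{ds\,dz}{sz}+O(K^{-1+\eps}).
\]
Move $s$ to the line $\real s=-1$, crossing the poles $s=0$ and $s=-z$. In their residues, move $z$ to $\real z=-1/2$. The shifted integrals are $O(\fq^{-1/2+\eps})$, and the residues form a double integral over the circles in \eqref{eq:Pdef}. The integrand is a holomorphic function divided by $sz^2(s+z)^2$, so only the terms of degree three in that function contribute, and $e^{-s^4-z^4}$ may be omitted. The diagonal is therefore $\cD(T,1)+O(K^{-1/2+\eps})$. This error is admissible in Theorem \ref{thm:main}.

In the off-diagonal terms we insert smooth dyadic partitions of unity, chosen independently of $T$, and open $V_1$ and $V_2$. Apart from $B_T$, the only dependence on $T$ is then through the scalars $T^{-j}\fq^{s+2z}$, which we bound in absolute value. Let $\xi(v)$ be $\cos v$ or $\cosh v$, according to the family. After renaming $\ell_1$ as $\ell$, and conjugating if necessary, we are left with sums
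\begin{multline}
\cS(T)=\frac1{C\sqrt N}\sum_{q|c}\sum_{n_1,n_2,n_3}\chi(n_1n_2n_3)S(n_1n_2,\ell n_3;c)\,W\Big(\frac{n_1}{N_1},\frac{n_2}{N_2},\frac{n_3}{N_3},\frac cC\Big)\\
\times\int g(v)e^{2iTv}e\Big(\frac{2\sqrt{\ell n_1n_2n_3}}c\xi(v)\Big)dv.
\end{multline}
Here $N=N_1N_2N_3\le(qK)^3K^\eps$ and $C\le K^{O(1)}$. The functions $W$ and $g$ are inert and independent of $T$, and $g$ satisfies the same support condition as $\check\omega$. By Minkowski's inequality, Theorem \ref{thm:main} is reduced to

\begin{proposition}\label{prop:S}
We have $\sum_{K\le T\le2K}|\cS(T)|^2\ll K^\eps\ell(1+K/q)^{1/2}$. If $g$ is supported in $[-\frac12,\frac12]$, then $\sum_{K\le T\le K+\Delta}|\cS(T)|^2\ll K^\eps\ell$.
\end{proposition}

\section{Analytic separation and orthogonality}
Introduce the parameters
\begin{equation}\label{eq:params}
\begin{gathered}
Q=q\ell,\qquad X=\frac{\sqrt{\ell N}}C,\qquad M_i=\frac{\sqrt{\ell N}}{N_i}\quad(i\le3),\qquad M_4=\frac Cq,\\
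M=M_1M_2M_3M_4=\frac{\ell^2N}{qX}.
\end{gathered}
\end{equation}
The $v$-integral in $\cS(T)$ is negligible unless $X\gg K$, which we now assume. Put $\kappa(v)=1-\xi(v)^{-2}$, which is $-\tan^2v$ or $\tanh^2v$. On $[-1,1]$ we have $|\kappa(v)|\asymp v^2$ and $|\kappa'(v)|\asymp|v|$.

For $\mathbf m=(m_1,m_2,m_3)$ and $c=qr$, define $G_\ell$ and $F$ by
\begin{equation}\label{eq:Gdef}
G_\ell(\mathbf m;c)=\frac1{c^3}\sum_{\mathbf a\bmod c}\chi(a_1a_2a_3)S(a_1a_2,\ell a_3;c)e\Big(\frac{\mathbf a\cdot\mathbf m}c\Big)=\frac1c\,e\Big(\frac{m_1m_2m_3}{\ell c}\Big)F(\mathbf m,r).
\end{equation}
We also write $m_4=r$.

\begin{lemma}\label{lem:sep}
In proving Proposition \ref{prop:S}, we may replace $\cS(T)$ by $q^{-1/2}\int_\mr I_T(t)Z(t)\,dt$, where
\begin{align}
Z(t)&=\frac1{\sqrt M}\sum_{m_1,m_2,m_3,r\ge1}F(\mathbf m,r)\Big(\frac{m_1m_2m_3}{XQr}\Big)^{-it}\prod_{i=1}^4w_i\Big(\frac{m_i}{M_i}\Big),\label{eq:Zdef}\\
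I_T(t)&=\iint w_0(x)g_1(v)e^{2iTv}e(Xx\kappa(v))x^{it}\frac{dx}x\,dv.\label{eq:Idef}
\end{align}
The functions $w_i$ and $g_1$ are inert and independent of $T$, and $g_1$ is supported within the support of $g$.
\end{lemma}

\begin{proof}
Poisson summation modulo $c$ turns the sum over $n_1,n_2,n_3$ into
\[
N\sum_{\mathbf m\in\mz^3}G_\ell(\mathbf m;c)\int W\Big(\mathbf y,\frac cC\Big)e\Big(\frac{XC}c\Big(2\xi(v)\sqrt{y_1y_2y_3}-\sum_{i=1}^3\frac{m_i}{M_i}y_i\Big)\Big)d\mathbf y.
\]
Since $\xi(v)\asymp1$, Lemma \ref{lem:sp}(1) restricts the sum to positive $m_i\asymp M_i$. In particular, the terms with a zero frequency are negligible.

At a critical point, the three numbers $m_iN_iy_i$ all equal $\xi(v)\sqrt{\ell Ny_1y_2y_3}$. Multiplying these equations shows that the common value is $m_1m_2m_3/(\ell\xi(v)^2)$. So the critical point is unique, and the exponential takes the value $e(-m_1m_2m_3/(\ell c\,\xi(v)^2))$ there. Up to rescaling rows and columns, the Hessian has entries $-1$ on the diagonal and $1$ elsewhere, so it is nondegenerate. Note that $N^{1/2}C^{-2}X^{-3/2}=(qM)^{-1/2}$. By Lemma \ref{lem:sp}(2) and \eqref{eq:Gdef}, $\cS(T)$ differs negligibly from
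\[
\frac1{\sqrt{qM}}\sum_{m_1,m_2,m_3,r\ge1}F(\mathbf m,r)\int W_1\Big(\frac{m_1}{M_1},\dots,\frac{m_4}{M_4},v\Big)e^{2iTv}e\Big(\frac{m_1m_2m_3}{Qr}\kappa(v)\Big)dv,
\]
with $W_1$ inert and independent of $T$. Replace $W_1$ by a product $w_1w_2w_3w_4g_1$. On its support we have $x=m_1m_2m_3/(XQr)\asymp1$. Insert a redundant weight $w_0(x)$ and apply Mellin inversion in $x$.
\end{proof}

The next lemma is where we gain over \cite{Y}. When we call $I_T(t)$ negligible, we mean that it is $O(K^{-A}(1+|t|)^{-2})$.

\begin{lemma}\label{lem:orth}
Fix $\delta>0$, put $Y=K^2/X\ll K$, and let $K/2\le T\le3K$.
\begin{enumerate}
\item If $Y\le K^\delta$, then $I_T(t)\ll K^{2\delta}X^{-1/2}$, and $I_T(t)$ is negligible for $|t|>K^{3\delta}$.
\item If $Y>K^\delta$, then $I_T(t)$ is negligible unless $|t|\asymp Y$. For any function $z(t)\ll K^{O(1)}$ supported in that range, we have, up to a negligible error,
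\begin{equation}\label{eq:orth1}
\sum_{K\le T\le2K}\Big|\int I_T(t)z(t)\,dt\Big|^2\ll K^{-1+\eps}\int|z(t)|^2dt.
\end{equation}
If $g_1$ is supported in $[-\frac12,\frac12]$, then in the same sense
\begin{equation}\label{eq:orth2}
\sum_{K\le T\le K+\Delta}\Big|\int I_T(t)z(t)\,dt\Big|^2\ll\Delta K^{-2+\eps}\iint_{|t-t'|\le K^{1+\eps}/\Delta}|z(t)z(t')|\,dt\,dt'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The phase in \eqref{eq:Idef} is $2Tv+2\pi Xx\kappa(v)+t\log x$. We apply Lemma \ref{lem:sp}(1) on dyadic ranges of $v$.

In case (1), if $|v|\ge K^\delta X^{-1/2}$, then $X|v|\ge K^{1+\delta/2}$ and $Xv^2\ge K^{2\delta}$, so this range is negligible. In the remaining range $X\kappa(v)\ll K^{2\delta}$. A trivial estimate, and integration by parts in $x$, give the two assertions.

In case (2), put $v_0=K/X$, so that $Kv_0=Xv_0^2=Y$. The ranges where $|v|/v_0$ is below a small constant or above a large one are negligible. So we may insert into $g_1$ a smooth cutoff to $|v|\asymp v_0$, independent of $T$. The $x$-integral is then negligible unless $|t|\asymp Y$.

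To prove \eqref{eq:orth1}, write $\int I_Tz\,dt=\int e^{2iTv}\Theta(v)\,dv$, where
\[
\Theta(v)=g_1(v)\int w_0(x)\widetilde z(x)e(Xx\kappa(v))\frac{dx}x,\qquad\widetilde z(x)=\int z(t)x^{it}dt.
\]
The functions $e^{2iTv}$ are orthogonal on $[-\pi/2,\pi/2]$, so the left side of \eqref{eq:orth1} is $\ll\int|\Theta|^2dv$. On each side of the origin take $X\kappa(v)$ as a new variable; its derivative is $\asymp K$ in absolute value. Two applications of Plancherel's theorem give
\[
\int|\Theta|^2dv\ll K^{-1+\eps}\int_{x\asymp1}|\widetilde z(x)|^2dx\ll K^{-1+\eps}\int|z|^2dt.
\]

To prove \eqref{eq:orth2}, apply Lemma \ref{lem:sp}(2) in the variables $(x,v/v_0)$, with $\Lambda=Y$ and parameters $(T/K,t/Y)$. The equations for a critical point are
\[
2T+2\pi Xx\kappa'(v)=0,\qquad t+2\pi Xx\kappa(v)=0.
\]
Now $\kappa/\kappa'$ is $\frac14\sin2v$ or $\frac14\sinh2v$. So there is at most one critical point with $|v|\le\frac12$, and it satisfies $2v=\vartheta(2t/T)$, where $\vartheta$ is $\arcsin$ or $\operatorname{arsinh}$. The determinant of the rescaled Hessian there is
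\[
-4\pi^2\big(\kappa'(v)/v_0\big)^2(\kappa/\kappa')'(v).
\]
This is bounded away from zero because $\frac12<\frac\pi4$. Therefore, up to a negligible error,
\[
I_T(t)=K^{-1}e^{i\phi(T,t)}W_2(T/K,t/Y),\qquad\partial_T\phi(T,t)=\vartheta(2t/T),
\]
where $W_2$ is inert and $|\partial_T\phi|\le1$ on its support.

Majorize the range of $T$ by $\Omega((T-K)/\Delta)$, with $\Omega\ge0$ smooth and supported in $[-\frac12,2]$, and open the square. The phase $\Psi(T)=\phi(T,t)-\phi(T,t')$ satisfies
\[
|\Psi'|\le2,\qquad|\Psi'|\asymp|t-t'|/K,\qquad\Psi^{(j)}\ll|t-t'|K^{-j}\quad(j\ge1).
\]
Apply Poisson summation in $T$. Since $\Delta\ge K^{1/2}$, the nonzero frequencies are negligible. So is the zero frequency, unless $|t-t'|\le K^{1+\eps}/\Delta$. Estimating the remaining range trivially gives \eqref{eq:orth2}.
\end{proof}

\section{Arithmetic separation of variables}
We next express $F$ through Dirichlet characters modulo $Q$. For $d|q$, let
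\[
\cH(w;d)=\sum_{u,v\bmod d}\chi_d(uv(u+1)(v+1))\,e\Big(\frac{(uv-1)w}d\Big).
\]
Given $\mathbf m$ and $r$, put $q_0=(r,q)$ and $q_1=(m_1m_2m_3,q)$. When these are coprime, put $q_2=q/(q_0q_1)$. We need two facts from \cite{CI}, both recalled in \cite[Section 9]{Y}.

The first is \cite[Lemma 10.2]{CI}, which we use only for $c=qr$ with $r|q^\infty$. In that case $G_1(\mathbf m;c)$ vanishes unless $(q_0,q_1)=1$, and then
\begin{equation}\label{eq:CIG}
\begin{gathered}
cG_1(\mathbf m;c)=e\Big(\frac{m_1m_2m_3}c\Big)\,\varrho\,\cH(\overline{rq_0q_1}\,m_1m_2m_3;q_2),\\
\varrho=\frac{\chi_{q_1q_2}(-1)}{q_1q_2\varphi(q_1)}\prod_{i=1}^3S(0,m_i;q_1).
\end{gathered}
\end{equation}
The second, which rests on Deligne's work, is the bound
\[
\sum_{u,v\bmod p}\chi_p(uv(u+1)(v+1))\psi(uv-1)\ll p
\]
for nonprincipal $\psi$ modulo a prime $p$. Multiplying this sum by the Gauss sum $\tau(\overline\psi)$ gives $\sum_w\cH(w;p)\overline\psi(w)$. For the principal character, direct calculation gives $\sum_{w\ne0}\cH(w;p)=-p\chi_p(-1)-1$. By the Chinese remainder theorem,
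\begin{equation}\label{eq:Hhat}
\frac1{\varphi(d)}\sum_{w\bmod d}\cH(w;d)\overline\psi(w)\ll\begin{cases}d^{1/2+\eps}&\text{for every }\psi\bmod d,\\d^\eps&\text{for }\psi\text{ principal}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:F}
We have
\[
F(\mathbf m,r)=\sum_{j|(m_3,r),\ (j,q)=1}\mu(j)F^*(m_1,m_2,m_3/j,r/j).
\]
Here, with $\beta=(\ell,r)$, the function $F^*(\mathbf m,r)$ vanishes unless $(q_0,q_1)=1$ and $\beta|(m_1m_2,m_3)$, in which case
\begin{equation}\label{eq:Fstar}
F^*(\mathbf m,r)=\chi(\ell)\varrho\,\cH(\overline{\ell rq_0q_1}\,m_1m_2m_3;q_2)\cdot\beta\,e\Big(-\frac{(m_1m_2m_3/\beta^2)\,\overline{qr/\beta}}{\ell/\beta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $c=c_1c_2$ with $c_1|q^\infty$ and $(c_2,q)=1$, and factor $G_\ell$ accordingly. The substitution $\mathbf a\mapsto(c_2a_1,c_2a_2,\overline\ell a_3)$ shows that the factor modulo $c_1$ is $\chi(\ell)G_1(m_1,m_2,\overline{\ell c_2}m_3;c_1)$. By \eqref{eq:CIG}, this is $c_1^{-1}e(\overline{\ell c_2}m_1m_2m_3/c_1)$ times the part of \eqref{eq:Fstar} before the dot. That part is unchanged when $m_3$ and $r$ are divided by a common factor prime to $q$.

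In the factor modulo $c_2$, open the Kloosterman sum and sum over $\mathbf a$. The result is
\[
\frac1{c_2}\sum_{\substack{x\bmod c_2,\ (x,c_2)=1\\\ell x\equiv m_3}}e\Big(\frac{\overline{c_1}m_1m_2x}{c_2}\Big)
=\frac1{c_2}\sum_{j|(c_2,m_3)}\mu(j)\sum_{\substack{x\bmod c_2/j\\\ell x\equiv m_3/j}}e\Big(\frac{\overline{c_1}m_1m_2x}{c_2/j}\Big).
\]
For given $j$, put $\beta=(\ell,r/j)$, $\ell=\beta\ell'$ and $c_2/j=\beta c'$. The inner sum vanishes unless $\beta$ divides both $m_3/j$ and $m_1m_2$. It then equals $\beta e(n\overline{c_1\ell'}/c')$, where $n=m_1m_2m_3/(j\beta^2)$. The exponential from the modulus $c_1$ is $e(n\overline{\ell'c'}/c_1)$. The lemma now follows from
\[
\frac{\overline{c_1\ell'}}{c'}+\frac{\overline{\ell'c'}}{c_1}\equiv\frac1{c_1c'\ell'}-\frac{\overline{c_1c'}}{\ell'}\pmod1,\qquad\frac n{c_1c'\ell'}=\frac{m_1m_2m_3}{\ell c}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
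For $|t|\le K^2$ we have, up to a negligible error,
\[
Z(t)\ll K^\eps Q^{-1/2}\int_{|u|\le K^\eps}\cL_Q(t+u)\,du+K^\eps M^{1/2}Q^{-1}\mathbf 1_{|t|\le K^\eps}.
\]
\end{lemma}

\begin{proof}
Insert Lemma \ref{lem:F} into \eqref{eq:Zdef}. Write the four arguments of $F^*$ as $d_in_i$, with $d_i|Q^\infty$ and $(n_i,Q)=1$. There are $O(K^\eps)$ choices for the $d_i$. Fix one, and put $D=d_1d_2d_3d_4$. This fixes $q_0,q_1,q_2,\varrho$ and $\beta$, so $F^*$ becomes a function of $y=n_1n_2n_3\overline{n_4}\in(\mz/Q\mz)^\times$. Expand it as $\sum_\psi c(\psi)\psi(y)$. We claim that
\begin{equation}\label{eq:cpsi}
c(\psi)\ll Q^\eps(D/Q)^{1/2},\qquad c(\psi_0)\ll Q^\eps D/Q,
\end{equation}
where $\psi_0$ is the principal character. Write $D=D_qD_\ell$ with $D_q|q^\infty$ and $D_\ell|\ell^\infty$. It suffices to check the claim separately for the two factors in \eqref{eq:Fstar}.

For the first factor, let $R=\prod_{i\le3}(d_i,q_1)$. Then $R\le q_1^3$, $q_0R\le D_q$, and $\varrho\ll q^\eps Rq_1^{-2}q_2^{-1}$. By \eqref{eq:Hhat}, a general coefficient and the principal coefficient are bounded, up to $q^\eps$, by
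\[
\frac R{q_1^2q_2^{1/2}}\le\Big(\frac R{q_1q_2}\Big)^{1/2}\le\Big(\frac{D_q}q\Big)^{1/2}\qquad\text{and}\qquad\frac R{q_1^2q_2}\le\frac{D_q}q.
\]
For the second factor, let $\beta'=(d_1d_2d_3/\beta^2,\ell/\beta)$ and $\ell''=\ell/(\beta\beta')$. Then $\beta^3\beta'\le D_\ell$, and the factor is $\beta e(ay/\ell'')$ with $(a,\ell'')=1$. By the bounds for Gauss and Ramanujan sums, the corresponding coefficients are bounded, up to $\ell^\eps$, by $\beta/\sqrt{\ell''}\le(D_\ell/\ell)^{1/2}$ and $\beta/\ell''\le D_\ell/\ell$. This proves \eqref{eq:cpsi}.

For each $\psi$, the sum over the $n_i$ is now a product of four smooth sums. Their lengths $M_i'$ have product $M/(j^2D)$. By Mellin inversion, each sum is
\[
\ll K^\eps(M_i')^{1/2}\int_{|u|\le K^\eps}|L(\tfrac12+it+iu,\psi)|\,du,
\]
apart from a negligible error and, when $\psi=\psi_0$, a residue. The residue is negligible for $|t|>K^\eps$. H\"older's inequality and the first bound in \eqref{eq:cpsi} give the first term in the lemma, the sum of $1/j$ costing a logarithm. If $\psi=\psi_0$ and $|t|\le K^\eps$, we bound each sum by $K^\eps M_i'$ instead. The second bound in \eqref{eq:cpsi} then gives the second term.
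\end{proof}

\section{The fourth moment in short intervals}
Estimates of the following kind go back to Iwaniec \cite{Iw} for $Q=1$, and to Jutila and Motohashi \cite{JM} for general $Q$. We claim no novelty for the method, but give a proof of the exact form we need.

\begin{proposition}\label{prop:fourth}
Let $Q$ be a positive integer and $1\le H\le Y$. If $J$ runs over disjoint intervals of length at most $H$ in $[-Y,Y]$, then
\[
\sum_J\Big(\int_J\cL_Q(t)\,dt\Big)^2\ll(QY)^\eps\big(Q^2HY+(QY)^{3/2}\big).
\]
\end{proposition}

The notation in this section is local to it, and $\sigma$ is the measure on the Maass family of level one. We use the classical bound \cite[Theorem 10.1]{Mont}
\begin{equation}\label{eq:classical}
\int_{-Y}^Y\cL_Q(t)\,dt\ll(QY)^{1+\eps},
\end{equation}
together with the following spectral estimates for $U\ge1$:
\begin{align}
\int_{U\le t_f\le U+1}L(f,\tfrac12)^3d\sigma&\ll U^{1+\eps},\label{eq:Ivic}\\
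\int_{t_f\le U}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2d\sigma&\ll(U^2+N)^{1+\eps}\sum|a_n|^2,\label{eq:sieve}\\
\int_{t_f\le U}\lambda_f(n)^2d\sigma&\ll(U^2+n^{1/2})^{1+\eps}.\label{eq:single}
\end{align}
The first is the case $q=1$ of \eqref{eq:Young}. The second is the spectral large sieve \cite{DI}. The third follows from the Kuznetsov formula and Weil's bound \cite[Lemma 2.4]{Mo2}.

We also need Motohashi's formula for the additive divisor problem \cite[Theorem 3]{Mo1}. With $\cosh\rho=1+2x$, its kernel is
\begin{equation}\label{eq:Legendre}
\begin{split}
\Xi(s,x)&=\frac{\Gamma(\frac12+s)^2}{\Gamma(1+2s)}x^{-1/2-s}\,{}_2F_1(\tfrac12+s,\tfrac12+s;1+2s;-1/x)\\
&=2\sqrt\pi\,\frac{\Gamma(\frac12+s)}{\Gamma(1+s)}e^{-(1/2+s)\rho}\,{}_2F_1(\tfrac12,\tfrac12+s;1+s;e^{-2\rho}).
\end{split}
\end{equation}
Both lines equal twice the Legendre function $Q_{s-1/2}(\cosh\rho)$. For $\real s\ge0$, the coefficients of the last power series have modulus at most $1$. For $b\ge1$ and $V\in C_c^\infty(1,\infty)$, the formula reads
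\begin{multline}\label{eq:Moto}
\sum_nd(n)d(n+b)V\Big(\frac nb\Big)=\int V(x)\big(m_b(x)+\sqrt b\,r_b(x)\big)dx\\
+c_0\sqrt b\int\lambda_f(b)L(f,\tfrac12)^2\int V(x)\real\Big\{\Big(1+\frac i{\sinh\pi t_f}\Big)\Xi(it_f,x)\Big\}dx\,d\sigma(f).
\end{multline}
Here $c_0$ is an absolute constant, and $m_b$ is a linear combination of $\log x\log(x+1)$, $\log(x(x+1))$ and $1$, with coefficients $O(b^{1+\eps})$. In $r_b$ we have collected two parts of the spectrum. One is the holomorphic forms, whose weight $k$ enters through $\Xi(\frac{k-1}2,x)$. The other is the Eisenstein series with $|t|<1$, for which the density $|\zeta(1+2it)|^{-2}$ cancels the pole of $1/\sinh\pi t$. By \eqref{eq:Legendre} and Deligne's bound, $r_b(x)\ll b^\eps x^{-1/2}$ for $x\ge1$.

\begin{proof}[Proof of Proposition \ref{prop:fourth}]
We write $\preccurlyeq$ for an inequality up to a factor $(QY)^\eps$, and measure negligibility in powers of $QY$. The asserted bound increases with $Q$ and $Y$. So we may restrict to primitive characters, and by symmetry and \eqref{eq:classical} to intervals in $[Y,2Y]$. If $Y/H\preccurlyeq1$, then \eqref{eq:classical} suffices. By merging intervals, we may also suppose that $H\ge(Y/Q)^{1/2}$. The goal is then the bound $Q^2HY$.

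By the approximate functional equation for $L(s,\psi)^2$, we may replace $\cL_Q(t)$, up to shifts of size $\preccurlyeq1$ in $t$, by
\[
D(t)=\frac1N\sum_{\psi\bmod Q}\Big|\sum_nd(n)\psi(n)n^{-it}w\Big(\frac nN\Big)\Big|^2,\qquad N\preccurlyeq QY,
\]
where $w$ is a fixed real dyadic weight. Take an even smooth $\Omega$ supported in $[-\frac12,\frac12]$, such that $\int\Omega(y)e^{iuy}dy$ is nonnegative, and positive for $|u|\le1$. By orthogonality and positivity,
\[
\frac1H\int_{-H}^HD(t+u)\,du\ll A(t):=\frac QN\sum_{m\equiv n\,(Q)}d(m)d(n)w\Big(\frac mN\Big)w\Big(\frac nN\Big)\Big(\frac mn\Big)^{it}\Omega\Big(H\log\frac mn\Big).
\]
It therefore suffices to prove
\begin{equation}\label{eq:Agoal}
\int_{t\asymp Y}A(t)^2dt\preccurlyeq Q^2Y.
\end{equation}

The terms $m=n$ contribute $\preccurlyeq Q$ to $A(t)$. By symmetry we consider $m=n+hQ$, with $h\asymp M\gg1$ in a smooth dyadic range. Put $x=n/(hQ)$ and $X=N/(MQ)$. These terms give
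\[
A_M(t)=\frac1{MX}\sum_{h,n}d(n)d(n+hQ)V\Big(\frac hM,\frac xX\Big)\Big(1+\frac1x\Big)^{it},
\]
where $V$ has bounded derivatives and compact support in $(0,\infty)^2$. The factor $\Omega$ forces $x>1$ and $X\gg H$. Thus $U=Y/X$ satisfies
\begin{equation}\label{eq:U}
M\preccurlyeq U\ll\min(Y,\sqrt{QY}).
\end{equation}
If $U\preccurlyeq1$, then trivially $A_M(t)\preccurlyeq Q$.

Otherwise apply \eqref{eq:Moto} with $b=hQ$. The phase $t\log(1+1/x)$ has size $U$ and no stationary point. Integration by parts shows that the term $m_b$ is negligible. By \eqref{eq:Legendre}, so is the spectrum with $t_f>U_1=U(QY)^\eps$. What remains has the form $(MX)^{-1}\int R(x)(1+1/x)^{it}dx$, with $R$ independent of $t$ and supported on $x\asymp X$. Plancherel's theorem, in the variable $\log(1+1/x)$, bounds its square integral over $t$ by
\begin{equation}\label{eq:Planch}
M^{-2}\int|R(x)|^2dx.
\end{equation}
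The term $r_b$ contributes $\preccurlyeq QM$ to \eqref{eq:Planch}, which is acceptable.

In the spectral term, separate the variables in $V$ and expand the power series in \eqref{eq:Legendre}. Then $R(x)$ becomes an absolutely convergent superposition of bounded multiples of
\[
M\Big(\frac QX\Big)^{1/2}\int_{t_f\le U_1}c(f)t_f^{-1/2}L(f,\tfrac12)^2S(f)e^{\pm it_f\rho}d\sigma,\qquad S(f)=\frac1{\sqrt M}\sum_{h\ll M}a_h\lambda_f(hQ),
\]
where $c(f)$ and $a_h$ are bounded and independent of $\rho$. The variable $\rho$ runs over an interval of bounded length, on which $dx\asymp X\,d\rho$. Majorize this interval smoothly and open the square. The contribution to \eqref{eq:Planch} is then
\[
\ll Q\sum_{n\le U_1}\frac1n\Big(\int_{n\le t_f<n+1}L(f,\tfrac12)^2|S(f)|\,d\sigma\Big)^2\preccurlyeq Q\int_{t_f\le2U_1}L(f,\tfrac12)|S(f)|^2d\sigma,
\]
by Cauchy's inequality and \eqref{eq:Ivic}.

Now $\lambda_f(hQ)=\sum_{j|(h,Q)}\mu(j)\lambda_f(h/j)\lambda_f(Q/j)$. So $S(f)$ is a sum of $d(Q)$ terms $\lambda_f(Q')S'(f)$, where $Q'|Q$ and $S'(f)=M^{-1/2}\sum_{h\ll M}a'_h\lambda_f(h)$ with $a_h'\ll1$. Following an idea of Blomer and Mili\'cevi\'c \cite{BM}, we avoid the Ramanujan conjecture by H\"older's inequality:
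\[
\int L(f,\tfrac12)|S'|^2\lambda_f(Q')^2d\sigma\le\Big(\int L(f,\tfrac12)^4d\sigma\Big)^{\frac14}\Big(\int|S'|^4d\sigma\Big)^{\frac12}\Big(\int\lambda_f(Q')^8d\sigma\Big)^{\frac14},
\]
all integrals being over $t_f\le2U_1$. The first two integrals on the right are $\preccurlyeq U^2$, by \eqref{eq:sieve}, the Hecke relations and the approximate functional equation. Also $\lambda_f(Q')^4$ is a linear combination of the $\lambda_f(n)$ with $n|Q^4$, with coefficients $O(Q^\eps)$. So the third integral is $\preccurlyeq U^2+Q^2$, by \eqref{eq:single}. Altogether, \eqref{eq:U} gives
\[
\int_{t\asymp Y}|A_M(t)|^2dt\preccurlyeq Q\big(U^2+U\sqrt{UQ}\big)\ll Q^2Y.
\]
This proves \eqref{eq:Agoal}.
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Proposition \ref{prop:S}]
We return to the notation \eqref{eq:params}. By Lemma \ref{lem:sep}, we may take $\cS(T)=q^{-1/2}\int I_T(t)Z(t)\,dt$. Trivially $Z(t)\ll K^{O(1)}$, so the ranges where $I_T(t)$ is negligible can be dropped. Fix a small $\delta>0$, take $\eps$ much smaller, and recall that $Y=K^2/X$.

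First suppose $Y\le K^\delta$, so that $X\ge K^{2-\delta}$. Lemma \ref{lem:orth}(1), Lemma \ref{lem:Z} and \eqref{eq:classical} give
\[
\cS(T)\ll\frac{K^{6\delta}}{\sqrt{qX}}\Big(Q^{1/2}+\frac{M^{1/2}}Q\Big)=K^{6\delta}\Big(\frac{\ell^{1/2}}{X^{1/2}}+\frac{N^{1/2}}{q^2X}\Big)\ll K^{8\delta}\Big(\frac{\ell^{1/2}}K+\frac1{\sqrt{qK}}\Big).
\]
Hence $\sum_{K\le T\le2K}|\cS(T)|^2\ll K^{16\delta}\ell$, which suffices for both assertions.

Now suppose $Y>K^\delta$, and restrict $Z$ to $|t|\asymp Y\ll K$. The second term in Lemma \ref{lem:Z} is absent there. By \eqref{eq:orth1} and Proposition \ref{prop:fourth} with $H=1$,
\[
\sum_{K\le T\le2K}|\cS(T)|^2\ll\frac{K^\eps}{qK}\cdot\frac{Q^2K+(QK)^{3/2}}Q=K^\eps\Big(\ell+\Big(\frac{\ell K}q\Big)^{1/2}\Big).
\]
If $g$ is supported in $[-\frac12,\frac12]$, we use \eqref{eq:orth2} and Proposition \ref{prop:fourth} with $H=K^{1+\eps}/\Delta$. This gives
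\[
\sum_{K\le T\le K+\Delta}|\cS(T)|^2\ll\frac{K^\eps\Delta}{qK^2}\cdot\frac{Q^2K^2/\Delta+(QK)^{3/2}}Q=K^\eps\Big(\ell+\ell^{1/2}\frac\Delta{\sqrt{qK}}\Big)\ll K^\eps\ell.
\]
Since $\delta$ is arbitrary, Proposition \ref{prop:S} follows, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{HPY}
\bibitem[BM]{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015), 453--516.
\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) 151 (2000), 1175--1216.
\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.
\bibitem[DK]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D. Ramakrishnan, Invent. Math. 139 (2000), 1--39.
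\bibitem[F]{Fr} D. Frolenkov, \emph{The cubic moment of automorphic $L$-functions in the weight aspect}, J. Number Theory 207 (2020), 247--281.
\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 471--542.
\bibitem[Gu]{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996), 157--190.
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function}, Quart. J. Math. Oxford (2) 29 (1978), 443--462.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem[HPY]{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{The cubic moment of $L$-functions for specified local component families}, arXiv:2506.14741.
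\bibitem[HK]{HK} P. Humphries and R. Khan, \emph{The twelfth moment of Hecke $L$-functions in the weight aspect}, Math. Ann. 389 (2024).
\bibitem[Iv]{Iv} A. Ivi\'c, \emph{On sums of Hecke series in short intervals}, J. Th\'eor. Nombres Bordeaux 13 (2001), 453--468.
\bibitem[IM]{IM} A. Ivi\'c and Y. Motohashi, \emph{The mean square of the error term for the fourth power mean of the zeta-function}, Proc. London Math. Soc. (3) 69 (1994), 309--329.
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of cusp forms and the Riemann zeta-function}, S\'em. Th\'eor. Nombres Bordeaux (1979/80), Exp. 18.
\bibitem[J]{J} M. Jutila, \emph{The twelfth moment of central values of Hecke series}, J. Number Theory 108 (2004), 157--168.
\bibitem[JM]{JM} M. Jutila and Y. Motohashi, \emph{Mean value estimates for exponential sums and $L$-functions: a spectral theoretic approach}, J. Reine Angew. Math. 459 (1995), 61--87.
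\bibitem[KPY]{KPY} E. M. K\i ral, I. Petrow and M. P. Young, \emph{Oscillatory integrals with uniformity in parameters}, J. Th\'eor. Nombres Bordeaux 31 (2019), 145--159.
\bibitem[Mon]{Mont} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem[Mo1]{Mo1} Y. Motohashi, \emph{The binary additive divisor problem}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 529--572.
\bibitem[Mo2]{Mo2} Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Tracts in Math. 127, Cambridge University Press, 1997.
\bibitem[Mu]{Mu} C. Mujdei, \emph{An asymptotic formula for a cubic moment of $GL_2$ $L$-functions}, arXiv:2609.13095.
\bibitem[Pen]{Peng} Z. Peng, \emph{Zeros and central values of automorphic $L$-functions}, Ph.D. thesis, Princeton University, 2001.
\bibitem[Pet]{Pet} I. Petrow, \emph{A twisted Motohashi formula and Weyl-subconvexity for $L$-functions of weight two cusp forms}, Math. Ann. 363 (2015), 175--216.
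\bibitem[PY1]{PY1} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. (2) 192 (2020), 437--486.
\bibitem[PY2]{PY2} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023), 1879--1960.
\bibitem[Q]{Qi} Z. Qi, \emph{Proof of the strong Ivi\'c conjecture for the cubic moment of Maass-form $L$-functions}, arXiv:2201.03198.
\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021), 107529.
\bibitem[Y]{Y} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017), 1545--1576.
\end{thebibliography}
\end{document}
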